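\documentclass[11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\usepackage[left=2.4cm, right=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DD}{\mathsf{D}}
\newcommand{\NNb}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}
\title[The Davenport constant of an interval: a short proof]{The Davenport constant of an interval:\\ a short proof that $\mathsf{D}=\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girard and Plagne proved that, for all positive integers $m$ and $M$, the longest minimal zero-sum
sequences over $\llb -m,M \rrb$ have length $m+M-\rho$, where $\rho$ is the least value of $i+j$ over
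the non-negative integers $i,j$ with $\gcd(M-i,m-j)=1$.
We give a short and self-contained proof of this theorem.
Two counts of subsums show that a long minimal zero-sum sequence consists mostly of copies of two
integers $a$ and $-b$, and that its length is at most $a+b$.
Minimality then forces $a$ and $b$ to be coprime.
\end{abstract}

\subjclass[2020]{Primary: 11B75; Secondary: 11B30, 11P70}
\keywords{Additive combinatorics, Davenport constant, minimal zero-sum sequence}

\maketitle

\section{Introduction}

By a {\em sequence} we mean a finite non-empty multiset of integers, written as a product
$S=s_1 \cdots s_n$, in which $a^k$ stands for $k$ copies of $a$.
The $s_i$ are its {\em elements} and $|S|=n$ is its {\em length}.
It is a {\em minimal zero-sum sequence} if its elements add up to zero and those of no non-empty
proper subsequence do.
We write $\llb u,v \rrb$ for the (possibly empty) set of integers $i$ with $u \leq i \leq v$.
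Given positive integers $m$ and $M$, the {\em Davenport constant} $\DD(\llb -m,M \rrb)$ is the
greatest length of a minimal zero-sum sequence with elements in $\llb -m,M \rrb$.

This invariant comes from the theory of finite abelian groups, and we refer to \cite{PT} for its
history and its role in factorisation theory.
For intervals, the starting point is Lambert's bound \cite{Lambert} (see also \cite{DGS, Sissokho})
$$
\DD(\llb -m,M \rrb) \leq m+M.
$$
In the other direction, sequences taking only two values show that $\DD(\llb -m,M \rrb)$ is at least
$$
\chi(\llb -m,M \rrb) = \max_{1 \leq a \leq M,\ 1 \leq b \leq m} \frac{a+b}{\gcd(a,b)},
$$
a quantity studied by Plagne and Tringali \cite{PT}.
Deng and Zeng (see \cite{DZ} and the account in \cite{GP}) conjectured that $\DD=\chi$ for every
interval $\llb -m,M \rrb$. They proved it under the condition
\begin{equation}
\label{eqDZ}
m+M-\DD(\llb -m,M \rrb) \leq \sqrt{\min(m,M)+5}-3.
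\end{equation}

The conjecture was settled by Girard and Plagne \cite{GP}, who introduced the function
$$
\rho(m,M) = \min \{ i+j : i,j \in \NNb \text{ and } \gcd(M-i,m-j)=1 \},
$$
where $\NNb=\{0,1,2,\dots\}$.
It is symmetric in $m$ and $M$, and $\rho(m,M) \leq \min(m,M)-1$ because $1$ is coprime to every integer.
Their result reads as follows.

\begin{theorem}
\label{main}
For all positive integers $m$ and $M$,
$$
\DD(\llb -m,M \rrb) = \chi(\llb -m,M \rrb) = m+M-\rho(m,M).
$$
\end{theorem}

The proof in \cite{GP} treats the values $\rho=0,1,2,3$ one after the other, through a case analysis
that involves two inverse theorems.
For $\rho \geq 4$ it appeals to the theorem of Deng and Zeng, and checks \eqref{eqDZ} by means of
Kanold's bound for the Jacobsthal function, Robin's bound for the number of prime factors, and an
examination of the pairs with $\min(m,M)<320$.
The proof given here needs none of these ingredients and covers all values of $\rho$ at once.

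As in \cite{GP}, everything rests on the inequality
\begin{equation}
\label{ub}
\DD(\llb -m,M \rrb) \leq m+M-\rho(m,M),
\end{equation}
the remainder of the theorem being supplied by the following known fact.

\begin{lemma}
\label{lower}
For all positive integers $m$ and $M$,
$$
m+M-\rho(m,M) \leq \chi(\llb -m,M \rrb) \leq \DD(\llb -m,M \rrb).
$$
\end{lemma}

\begin{proof}
If $i$ and $j$ attain the minimum defining $\rho(m,M)$, then $M-i$ and $m-j$ are positive and coprime.
This gives the first inequality.
For the second, let $a \in \llb 1,M \rrb$, $b \in \llb 1,m \rrb$ and $d=\gcd(a,b)$.
An equality $\alpha a=\beta b$ in integers forces $b/d$ to divide $\alpha$ and $a/d$ to divide $\beta$.
Hence $a^{b/d} \cdot (-b)^{a/d}$ is a minimal zero-sum sequence, of length $(a+b)/d$.
\end{proof}

The plan is the following.
In Section \ref{secsums}, we show that a long minimal zero-sum sequence has a frequent element of each
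sign (Lemma \ref{frequent}), and that a frequent element is large (Lemma \ref{large}).
Section \ref{secrho} contains a crude bound for $\rho$.
In Section \ref{secproof}, these three facts are combined to give \eqref{ub}.

No outside result is used, but several ideas are borrowed.
Greedy orderings are the classical tool for Lambert's bound; up to the choice of the first element,
they are the nyctalopic permutations of \cite{PT}.
Plagne and Tringali also observed that exchanging two consecutive unequal elements can produce one
additional subsum.
Lemma \ref{frequent} gains one subsum from each of many disjoint pairs.
Its model is the theorem of Bovey, Erd\H{o}s and Niven \cite{BEN} that a long zero-sum free sequence in
a cyclic group has an element of high multiplicity.
The device in Lemma \ref{large}, holding elements in reserve for the partial sums close to zero,
is taken from \cite{GP}, where it is applied to at most three elements.
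Finally, playing a result on long sequences against a bound for $\rho$ is the strategy of Deng and Zeng
and of \cite{GP}.
The gain here is that our result on long sequences (Proposition \ref{long}) has a short proof and holds
in a range linear in $\min(m,M)$, where \eqref{eqDZ} has a square root.
This range is wide enough to leave no exceptional pair $(m,M)$.


\section{Counting subsums}
\label{secsums}

Throughout this section, $S$ is a minimal zero-sum sequence over $\llb -m,M \rrb$ of length $n \geq 2$,
so that $0$ is not an element of $S$.
It has $p$ positive and $q$ negative elements, and we put
$$
t=m+M-n=(m-p)+(M-q).
$$

\subsection{Greedy orderings}

Given an ordering $s_1,\dots,s_n$ of $S$, let $x_k=s_1+\cdots+s_k$, so that $x_0=x_n=0$.
We call the ordering {\em greedy} if, for $0 \leq k<n$,
$$
s_{k+1}>0 \ \text{ when } x_k \leq 0, \qquad\qquad s_{k+1}<0 \ \text{ when } x_k>0.
$$
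Such an ordering can be built one element at a time, with a free choice at each step among the unused
elements of the required sign.
There always is such an element, since the unused elements are non-zero and add up to $-x_k$.

\begin{lemma}[Lambert]
\label{lambert}
In a greedy ordering, the sums $x_0,\dots,x_{n-1}$ are distinct; $p$ of them lie in $\llb 1-m,0 \rrb$
and the other $q$ lie in $\llb 1,M \rrb$.
In particular,
$$
0 \leq m-p \leq t \quad \text{ and } \quad 0 \leq M-q \leq t.
$$
\end{lemma}

\begin{proof}
The sums are distinct by minimality.
They stay in $\llb 1-m,M \rrb$, since a positive element is only added to a sum $\leq 0$ and a negative
one only to a sum $\geq 1$.
The $p$ sums followed by a positive element are those that are $\leq 0$.
Thus $p \leq m$ and $q \leq M$, and the last assertion follows from $t=(m-p)+(M-q)$.
\end{proof}

\subsection{Some element is frequent}

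The partial sums miss only $t$ points of $\llb 1-m,M \rrb$.
The next proof fills one of these points for each pair of unequal positive elements.

\begin{lemma}
\label{frequent}
If $p \geq 2t+2$, then some positive integer occurs at least $p-t$ times in $S$.
\end{lemma}

\begin{proof}
Suppose not, and let $a_1 \leq \cdots \leq a_p$ be the positive elements of $S$.
For $1 \leq i \leq t+1$, put $a_i'=a_{i+p-t-1}$.
Then $a_i<a_i'$, for otherwise $p-t$ elements would be equal.
Since $p-t-1 \geq t+1$, no index is used twice in the $t+1$ pairs $(a_i,a_i')$.
We may therefore take a greedy ordering whose first $2t+2$ positive elements are, in this order,
$$
a_1,\ a_1',\ a_2,\ a_2',\ \dots,\ a_{t+1},\ a_{t+1}'.
$$
Let $u_i<v_i$ be the positions of $a_i$ and $a_i'$ in it, and set
$$
J_i=\llb 1,u_i-1 \rrb \cup \{v_i\}, \qquad\qquad y_i=\sum_{j \in J_i} s_j = x_{u_i-1}+a_i'.
$$
As $1-m \leq x_{u_i-1} \leq 0$, we have $y_i \in \llb 1-m,M \rrb$.

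We claim that $x_1,\dots,x_n,y_1,\dots,y_{t+1}$ are distinct.
By minimality, two non-empty sets of positions, one strictly contained in the other, have different sums.
This separates the $x_k$ from one another.
It also separates the $y_i$ from one another, because $J_1 \subsetneq \cdots \subsetneq J_{t+1}$.
It separates $x_k$ from $y_i$ if $k<u_i$, where $\llb 1,k \rrb \subsetneq J_i$,
and if $k \geq v_i$, where $J_i \subsetneq \llb 1,k \rrb$.
There remains the range $u_i \leq k<v_i$.
All elements in positions strictly between $u_i$ and $v_i$ are negative, so in this range
$$
x_k \leq x_{u_i} = x_{u_i-1}+a_i < y_i.
$$
The claim follows.
We have found $n+t+1=m+M+1$ distinct integers in $\llb 1-m,M \rrb$, which is absurd.
\end{proof}

\subsection{A frequent element is large}

We now use the freedom in a greedy ordering to keep the partial sums low.

\begin{lemma}
\label{large}
If a positive integer $a$ occurs more than $M-q$ times in $S$, then $a \geq q$.
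\end{lemma}

\begin{proof}
Let $Z=\llb q-M,0 \rrb$, so that $a$ occurs at least $|Z|=M-q+1$ times.
We build a greedy ordering, choosing the positive elements as follows:
\begin{itemize}
\item[i)] if $x_k \in Z$, take a copy of $a$;
\item[ii)] if $x_k<q-M$, take a positive element other than $a$ if one is left, and a copy of $a$ otherwise.
\end{itemize}
Rule i) can always be obeyed.
Indeed, suppose that $x_k \in Z$ for some $k<n$ and that no copy of $a$ is left.
Some positive element is still unused, and it differs from $a$, so rule ii) has never selected $a$.
Every copy of $a$ was thus added to an earlier partial sum lying in $Z$.
Together with $x_k$, this gives more than $|Z|$ partial sums in $Z$.
That is impossible, since $x_0,\dots,x_k$ are distinct by minimality.

Now rule i) leads to a sum at most $a$, rule ii) leads to a sum at most $(q-M-1)+M=q-1$,
and a negative element lowers the sum.
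Hence no partial sum exceeds $\max(a,q-1)$.
By Lemma \ref{lambert}, there are $q$ distinct positive partial sums, and one of them must be at least $q$.
Therefore $a \geq q$.
\end{proof}


\section{A linear bound for $\rho(m,M)$}
\label{secrho}

Much stronger estimates hold for large $m$ and $M$ (see \cite{GP}), but the following one is all we need.

\begin{lemma}
\label{rho}
For all positive integers $m$ and $M$, we have $4\rho(m,M)-2 \leq \min(m,M)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(m,M)$.
By symmetry, it suffices to show that $m \geq 4\rho-2$.
This is clear if $\rho=0$, and if $\rho=1$ then $m \geq \gcd(m,M) \geq 2$.
So let $\rho \geq 2$.

None of the $\rho$ consecutive integers $M-\rho+1,\dots,M$ is coprime to $m$.
In particular, $m$ shares one prime factor with $M$ and another with $M-1$.
Let $\ell \geq 3$ be the largest prime factor of $m$, and let $r \geq 2$ be the product of its other
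distinct prime factors.
Any $r+2$ consecutive integers include two of the form $kr-1$ and $kr+1$.
Both are coprime to $r$ and the odd prime $\ell$ divides at most one of them, so one of them is coprime to $m$.
Hence $\rho \leq r+1$.

If $\ell \geq 5$, we get $m \geq 5r \geq 4r+2 \geq 4\rho-2$.
If $\ell=3$, then $r=2$, $\rho \leq 3$ and $6$ divides $m$, which settles the matter unless $m=6$.
In that case $m-1=5$ is coprime to $M$ or to $M-1$, so that $\rho \leq 2$ and again $m \geq 4\rho-2$.
\end{proof}


\section{Proving Theorem \ref{main}}
\label{secproof}

The results of Section \ref{secsums} give the following statement on long sequences.

\begin{proposition}
\label{long}
Let $t \in \NNb$ satisfy $4t+2 \leq \min(m,M)$, and let $S$ be a minimal zero-sum sequence over
$\llb -m,M \rrb$ of length $m+M-t$.
Then $S$ has elements $a>0$ and $-b<0$ such that
$$
\gcd(a,b)=1 \quad \text{ and } \quad |S| \leq a+b.
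$$
\end{proposition}

\begin{proof}
We have $|S| \geq 2$, and we keep the notation $p,q$ of Section \ref{secsums}.
By Lemma \ref{lambert}, $p \geq m-t \geq 2t+2$.
Lemma \ref{frequent} then provides a positive integer $a$ whose multiplicity in $S$ is at least
$$
p-t \geq m-2t > \frac{m}{2}.
$$
Since $m/2>t \geq M-q$, Lemma \ref{large} gives $a \geq q$.
Changing all signs exchanges $m$ with $M$ and $p$ with $q$, and preserves $t$.
The same argument therefore provides an integer $b \geq p$ such that $-b$ occurs more than $M/2$ times in $S$.
Thus $|S|=p+q \leq a+b$.

Let $d=\gcd(a,b)$.
If $d \geq 2$, then $b/d \leq m/2$ and $a/d \leq M/2$.
The zero-sum sequence $a^{b/d} \cdot (-b)^{a/d}$ is then a proper subsequence of $S$, against minimality.
Hence $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lower}, only \eqref{ub} remains to be shown.
Suppose that a minimal zero-sum sequence $S$ over $\llb -m,M \rrb$ has length $m+M-t$ with $t<\rho(m,M)$.
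Then $|S| \geq 2$, so that $t \geq 0$ by Lemma \ref{lambert}, while Lemma \ref{rho} gives
$$
4t+2 \leq 4\rho(m,M)-2 \leq \min(m,M).
$$
By Proposition \ref{long}, there are coprime integers $a \in \llb 1,M \rrb$ and $b \in \llb 1,m \rrb$
with $a+b \geq m+M-t$.
The definition of $\rho$ now yields
$$
\rho(m,M) \leq (M-a)+(m-b) \leq t,
$$
a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEN}
J. D. Bovey, P. Erd\H{o}s and I. Niven,
{\em Conditions for a zero sum modulo $n$},
Canad. Math. Bull. {\bf 18} (1975), 27--29.

\bibitem{DZ}
G. Deng and X. Zeng,
{\em Long minimal zero-sum sequences over a finite subset of $\ZZ$},
European J. Combin. {\bf 67} (2018).
The conjecture and the criterion \eqref{eqDZ} of these authors are quoted here from \cite{GP},
which also lists their related work.

\bibitem{DGS}
P. Diaconis, R. L. Graham and B. Sturmfels,
{\em Primitive partition identities},
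in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol. 2,
J\'anos Bolyai Math. Soc., Budapest, 1996, 173--192.

\bibitem{GP}
B. Girard and A. Plagne,
{\em The Davenport constant of an interval: a proof that $\mathsf{D}=\chi$},
arXiv:2601.07950 (2026).

\bibitem{Lambert}
J.-L. Lambert,
{\em Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987), 39--40.

\bibitem{PT}
A. Plagne and S. Tringali,
{\em The Davenport constant of a box},
Acta Arith. {\bf 171} (2015), 197--219.

\bibitem{Sissokho}
P. A. Sissokho,
{\em A note on minimal zero-sum sequences over $\ZZ$},
Acta Arith. {\bf 166} (2014), 279--288.

\end{thebibliography}

\end{document}
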